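\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{R\mathcal{H}om}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Nakano positivity and vanishing theorems]
{A characterization of stable Nakano positivity \\ by vanishing theorems}
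\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32L05, Secondary 32L20, 14F17, 14M17.}
\keywords{Nakano positivity, vanishing theorems, homogeneous manifolds,
Castelnuovo--Mumford regularity, singular Hermitian metrics.}

\begin{document}

\begin{abstract}
We prove a converse to Nakano's vanishing theorem on projective homogeneous manifolds.
A vector bundle $E$ satisfies the conclusion of that theorem on all subvarieties, and after all flat twists,
if and only if $E\oplus L^{\oplus N}$ admits a Nakano positive metric for some line bundle $L$ and some $N$.
In particular, this curvature condition is algebraic.
On an arbitrary projective manifold, it is equivalent to Castelnuovo--Mumford regularity
up to a twist that does not depend on $E$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Nakano positivity is the curvature condition behind the vanishing theorem \cite{Nak55}
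and the $L^2$-estimates for the $\dbar$-equation with values in a vector bundle.
In recent years this implication has been reversed for a \textit{given} metric.
Deng, Ning, Wang and Zhou \cite{DNWZ23} showed that optimal $L^2$-estimates
force a smooth metric to be Nakano semipositive.
These estimates now serve as the definition of Nakano semipositivity for singular metrics
(see \cite{Ina22, IMW24}), and Matsumura \cite{Mat26} showed that their top-degree part
already yields Griffiths semipositivity when the dual metric is locally integrable.
All these results depend on the sharp constant, and they do not tell us
which vector bundles \textit{admit} a positively curved metric.

For line bundles, the answer is ampleness, by Kodaira's theorem.
The same answer holds for vector bundles on curves \cite{Ume73, CF90}.
Griffiths expected ampleness to characterize Griffiths positivity in general,
but counterexamples have been found on an abelian surface \cite{DX26}
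and on $\PP^1\times\PP^1$ \cite{OAI26} (see also \cite{LW26}).
For Nakano positivity, ampleness already fails for the tangent bundle of $\PP^n$ with $n\geq2$,
which violates the vanishing theorem.
This leads to the problem studied here: \textit{does the vanishing theorem itself characterize Nakano positivity?}
A cohomological condition does not distinguish a bundle from its direct summands.
We therefore say that $E$ is \textit{stably Nakano positive}
if $E\oplus L^{\oplus N}$ is Nakano positive for some line bundle $L$ and some $N\geq0$.
This turns out to be the same as being a direct summand of a Nakano positive bundle (Lemma~\ref{lem-complement}).

Earlier work gives conditions that are either sufficient or necessary.
The bundle $E\otimes\det E$ is Nakano positive if $E$ is Griffiths positive \cite{DS80}
or merely ample \cite{Ber09}; here the twist grows with $E$.
In the other direction, de Cataldo \cite{deC98} derived effective global generation from Nakano positivity.
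On the algebraic side, Arapura \cite{Ara04} introduced the Frobenius amplitude
in order to prove vanishing theorems of Nakano type without metrics,
and Debarre \cite{Deb06} showed that, on abelian varieties, conditions weaker than the vanishing below imply ampleness.

We solve the problem on every projective manifold that is homogeneous under its automorphism group.
This class consists of the products of abelian varieties with flag manifolds,
and it contains the two surfaces mentioned above.

\begin{thm}\label{thm-main}
Let $E$ be a vector bundle on a projective homogeneous manifold $X$.
Then the following conditions are equivalent.
\begin{enumerate}
\item There exist a line bundle $L$ and an integer $N\geq0$ such that
$E\oplus L^{\oplus N}$ admits a smooth Nakano positive metric.
\item We have
\[
H^q\bigl(Y,K_Y\otimes f^*(E\otimes P)\bigr)=0
\]
for every $q>0$, every $P\in\Pic^0(X)$, and every morphism $f\colon Y\to X$
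from a projective manifold that is generically finite onto its image.
\end{enumerate}
It suffices to check $(2)$ for finitely many morphisms $f$, which depend only on $X$.
If $X$ is an abelian variety, the conditions are equivalent to
$H^q(X,E\otimes P)=0$ for all $q>0$ and $P\in\Pic^0(X)$.
If $X=\PP^n$, they are equivalent to
$H^q(\PP^n,E(-j))=0$ for all $q>0$ and $1\leq j\leq n+1$.
\end{thm}

Thus stable Nakano positivity on $X$ is invariant under the automorphisms of the field $\C$.
By semicontinuity, it is also a Zariski open condition in algebraic families of vector bundles.
Without homogeneity, the converse survives up to a twist that is independent of the bundle and of its rank.
Recall that $E$ is \textit{$0$-regular} with respect to a very ample line bundle $A$
if $H^q(X,E\otimes A^{-q})=0$ for all $q>0$.

\begin{thm}\label{thm-general}
Let $A$ be a very ample line bundle on a projective manifold $X$.
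There exists an integer $c=c(X,A)$ such that the following statements hold for every vector bundle $E$ on $X$.
\begin{enumerate}
\item If $E$ is $0$-regular, then $E\otimes A^c$ is stably Nakano positive.
\item If $E$ is stably Nakano positive, then $E\otimes A^c$ is $0$-regular.
\end{enumerate}
\end{thm}

Our proofs pass from cohomology to resolutions by means of kernels on a product.
This follows the ideas of Beilinson \cite{Bei78} and Mukai \cite{Muk81},
and uses the degeneration of the diagonal of a flag manifold \cite{BL03}.
The new step is the passage from resolutions to metrics.
Nakano positivity is not inherited by quotients,
but we show that stable Nakano positivity is inherited by cokernels of maps between stably Nakano positive bundles
whenever the map is injective, and more generally through resolutions (Lemmas~\ref{lem-class} and~\ref{lem-functor}).
This holds on every projective manifold.

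As an application, we obtain smooth metrics from singular ones.
The following is a global counterpart of the theorem of \cite{Mat26}.

\begin{cor}\label{cor-singular}
Let $h$ be a singular Hermitian metric on a vector bundle $E$ over a projective manifold $X$.
Assume that $h$ is Nakano semipositive in the sense of optimal $L^2$-estimates \cite[Definition~2.1]{Mat26}
and that $h$ and $h^*$ are locally integrable.
Then $E\otimes M$ is stably Nakano positive for an ample line bundle $M$ that depends only on $X$.
If $X$ is a projective space or an abelian variety, then $M$ can be any ample line bundle.
In each case, $E\otimes M$ admits a smooth Griffiths positive metric.
\end{cor}

We do not know whether one can always take $N=0$ in Theorem~\ref{thm-main},
or whether that theorem holds without homogeneity.

\section{Proof of Theorem \ref{thm-main}}\label{sec-main}

We begin with the terminology and with some standard properties of Nakano positivity.
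Until Lemma~\ref{lem-abelian}, $X$ is an arbitrary connected projective manifold of dimension $n\geq1$,
and $A$ is a very ample line bundle on $X$.

\begin{defn}\label{def-stable}
A smooth Hermitian metric on a vector bundle $V$ is \textit{Nakano positive} (resp.\ \textit{semipositive})
if its curvature defines a positive definite (resp.\ semidefinite) Hermitian form on $T_X\otimes V$.
We call $V$ Nakano positive if it admits a Nakano positive metric.
A vector bundle $E$ is \textit{stably Nakano positive} if $E\oplus L^{\oplus N}$ is Nakano positive
for some line bundle $L$ and some $N\geq0$.
The summands are not required to be orthogonal.
\end{defn}

\begin{remark}\label{rem-basic}
We use the following facts (see \cite[Chapter~VII]{Dem}).

(a) The tensor product of a Nakano positive bundle and a Nakano semipositive bundle is Nakano positive.
So are direct sums and exterior tensor products of Nakano positive bundles,
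and their direct images under finite \'etale maps.
For any vector bundle $F$ and any Nakano positive bundle $V$,
the bundle $F\otimes V^{\otimes m}$ is Nakano positive for $m\gg0$.

(b) A very ample line bundle $L$ defines an embedding $X\subset\PP^k$.
We put $T_L:=T_{\PP^k}|_X$, so that we have the Euler sequence
\begin{equation}\label{eq-euler}
0\to\OO_X\to L^{\oplus(k+1)}\to T_L\to0.
\end{equation}
Take a unitary basis $e_1,\dots,e_k$ of a fiber of $T_L$ for the Fubini--Study metric,
with $e_1,\dots,e_n$ tangent to $X$.
Up to a positive constant, the curvature form on $u=\sum u_{ja}\,e_j\otimes e_a\in T_X\otimes T_L$ is
\[
\frac12\sum_{j,a\leq n}|u_{ja}+u_{aj}|^2+\sum_{j\leq n<a}|u_{ja}|^2 .
\]
Hence $T_L$ is Nakano semipositive, with null space $\Lambda^2T_X$.
A null vector for $T_L^{\otimes n}$ lies in $T_X^{\otimes(n+1)}$
and changes sign when the first factor is exchanged with any other.
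It thus belongs to $\Lambda^{n+1}T_X=0$.
Therefore $T_L^{\otimes n}$ is Nakano positive.

(c) Since $X$ is compact, Nakano positivity persists under small deformations of the holomorphic structure.
In particular, let $0\to F'\to F\to F''\to0$ be an exact sequence of vector bundles,
and let $W$ be another vector bundle. Then
\begin{equation}\label{eq-extension}
W\oplus F'\oplus F''\text{ is Nakano positive}
\ \Longrightarrow\
W\oplus F\text{ is Nakano positive}.
\end{equation}
Indeed, let $\beta$ be a Dolbeault representative of the extension class.
The operator $\dbar+t\beta$ on $F'\oplus F''$ defines a bundle isomorphic to $F$ for every $t\neq0$,
and we let $t\to0$. This scaling argument is classical (cf.\ \cite{Ume73}).
\end{remark}

The idea of the proof is visible in the simplest case.
Suppose that
\[
0\to V_1\to V_0\to E\to0
\]
is an exact sequence of vector bundles, with $V_0$ and $V_1$ Nakano positive.
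Embed $V_1$ diagonally in $V_0\oplus(V_1\otimes L)^{\oplus(k+1)}$, using \eqref{eq-euler},
and let $W$ be the quotient.
On the one hand, $W$ is an extension of $V_1\otimes T_L$ by $V_0$, so it is Nakano positive.
On the other hand, $W$ is an extension of $E$ by $(V_1\otimes L)^{\oplus(k+1)}$,
and this extension splits when $L$ is sufficiently ample.
Hence $E$ is a direct summand of $W$.
Lemmas~\ref{lem-complement}--\ref{lem-family} extend this observation to complexes and to families.
We then use the vanishing hypothesis to build $E$, up to a deformation, out of Nakano positive bundles.

\begin{lem}\label{lem-complement}
If $E$ is a direct summand of a Nakano positive bundle,
then for every $m\gg0$ there exists $N$ such that $E\oplus(A^m)^{\oplus N}$ is Nakano positive.
\end{lem}

\begin{proof}
Let $V=E\oplus E'$ be Nakano positive.
We first replace $E'$ by a Nakano positive bundle.
Choose a very ample $L$ such that $E\otimes L$ and $E'\otimes L$ are Nakano positive, and put $T=T_L$.
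Set $F_j:=E'\otimes T^{\otimes j}$ for even $j$ and $F_j:=E\otimes T^{\otimes j}$ for odd $j$.
For every $l$, the bundle
\[
\bigoplus_{j=0}^{l}V\otimes T^{\otimes j}
\;\cong\;E\oplus\bigoplus_{j=0}^{l-1}\bigl(F_j\oplus(F_j\otimes T)\bigr)\oplus F_l
\]
is Nakano positive.
We apply \eqref{eq-extension} to the sequence \eqref{eq-euler} tensored with $F_j$, for each $j<l$.
This shows that $E\oplus F$ is Nakano positive, where
\[
F:=\bigoplus_{j=0}^{l-1}(F_j\otimes L)^{\oplus(k+1)}\oplus F_l .
\]
Each $F_j\otimes L$ is Nakano positive.
By Remark~\ref{rem-basic}, so is $F_l$ when $l$ is a large multiple of $n$.
For such $l$, the bundle $F$ is Nakano positive.

Next, embed $F$ as a subbundle of $F'=(A^a)^{\oplus b}$ for some $a$ and $b$.
Take $m$ so large that $L':=A^{m-a}$ is very ample and $(F'/F)\otimes L'$ is Nakano positive.
The Euler sequence for $L'$ gives subbundles
\[
F\subset(F\otimes L')^{\oplus(k'+1)}\subset(F'\otimes L')^{\oplus(k'+1)}=(A^m)^{\oplus N}.
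\]
The quotient $R=(A^m)^{\oplus N}/F$ is an extension of $((F'/F)\otimes L')^{\oplus(k'+1)}$ by $F\otimes T_{L'}$,
so it is Nakano positive.
Then $(E\oplus F)\oplus R$ is Nakano positive, and \eqref{eq-extension} gives the conclusion.
\end{proof}

Let $D(X)$ be the bounded derived category of coherent algebraic sheaves,
and let $D^{\leq e}(X)$ consist of the objects with no cohomology in degrees greater than $e$.
We define
\[
\NN(X)\subset D^{\leq0}(X)
\]
to be the class of objects $C$ with the following property:
\textit{every morphism $F\to C$ from a vector bundle $F$ factors through a Nakano positive bundle.}
We say that $C$ is an extension of $C''$ by $C'$
if there is a distinguished triangle $C'\to C\to C''\to C'[1]$.

\begin{lem}\label{lem-class}
The class $\NN(X)$ has the following properties.
\begin{enumerate}
\item A vector bundle belongs to $\NN(X)$ if and only if it is stably Nakano positive.
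\item $D^{\leq-n-1}(X)\subset\NN(X)$.
\item If $C\in\NN(X)$, then $C[1]\in\NN(X)$.
\item $\NN(X)$ is closed under extensions.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A vector bundle belongs to $\NN(X)$ exactly when its identity map factors through a Nakano positive bundle,
that is, when it is a direct summand of one. Now apply Lemma~\ref{lem-complement}.

(2) For $C\in D^{\leq-n-1}(X)$ and any vector bundle $F$, we have $\Hom(F,C)=0$.

For (3) and (4), we use a consequence of Serre's theorems.
Given $C\in D^{\leq0}(X)$ and a vector bundle $F$,
there is a surjection $F_0\to F$ from a vector bundle with $\Hom(F_0,C[1])=0$.
Indeed, we can take $F_0=(A^{-m})^{\oplus b}$ with $m\gg0$.

(3) Let $u\colon F\to C[1]$ be given.
Choose $F_0\to F$ as above, and let $F_1$ be its kernel, which is a vector bundle.
Then $u$ factors as $F\to F_1[1]\to C[1]$.
The corresponding morphism $F_1\to C$ factors through a Nakano positive bundle $V$.
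Hence $u$ factors through a morphism $u'\colon F\to V[1]$.
Choose a very ample $L$ with $H^1(X,F^*\otimes V\otimes L)=0$.
By \eqref{eq-euler}, the morphism $u'$ factors through $V\otimes T_L$, which is Nakano positive.

(4) Let $C'\xrightarrow{i}C\xrightarrow{j}C''\to C'[1]$ be distinguished, with $C',C''\in\NN(X)$,
and let $u\colon F\to C$ be given.
Write $ju=wg$, where $g\colon F\to V''$, $w\colon V''\to C''$, and $V''$ is Nakano positive.
Choose a surjection $F_0\to V''$ with $\Hom(F_0,C'[1])=0$.
Its composite with $w$ lifts to $C$.
After replacing $F$ by $F\oplus F_0$, we may therefore assume that $g$ is surjective.

Let $\iota\colon F'\to F$ be the kernel of $g$.
Since $ju\iota=0$, we have $u\iota=iv$ for some $v\colon F'\to C'$.
Write $v=ba$, where $a\colon F'\to V'$, $b\colon V'\to C'$, and $V'$ is Nakano positive.
Let $V$ be the cokernel of $(a,-\iota)\colon F'\to V'\oplus F$.
It is an extension of $V''$ by $V'$, so it is Nakano positive by \eqref{eq-extension}.
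The morphism $(ib,u)\colon V'\oplus F\to C$ vanishes on $F'$, and hence factors through $V$.
Thus $u$ factors through $V$.
\end{proof}

By (3) and (4), the cone of a morphism between objects of $\NN(X)$ lies in $\NN(X)$.
So does every bounded complex of stably Nakano positive bundles in degrees $\leq0$.

\begin{lem}\label{lem-functor}
Let $X'$ be a projective manifold, and let $\Phi\colon D(X')\to D(X)$ be an exact functor
that sends every coherent sheaf into $D^{\leq e}(X)$, where $e\geq0$.
Let
\[
\mathcal R_{n+e}\to\dots\to\mathcal R_0\to\mathcal G\to0
\]
be an exact sequence of coherent sheaves on $X'$ with $\Phi(\mathcal R_i)\in\NN(X)$ for all $i$.
Then $\Phi(\mathcal G)\in\NN(X)$.
\end{lem}

\begin{proof}
Let $\mathcal R$ be the kernel of the leftmost map.
Then $\mathcal G$ is an iterated extension of the objects $\mathcal R_i[i]$ and $\mathcal R[n+e+1]$.
The functor $\Phi$ sends the last one into $D^{\leq-n-1}(X)$, so Lemma~\ref{lem-class} applies.
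\end{proof}

The proof of the next lemma is a version of the Auslander--Buchweitz approximation \cite{AB89}.

\begin{lem}\label{lem-family}
\begin{enumerate}
\item Let $\mathcal C\in D^{\leq0}(X\times\C)$, and denote by $\mathcal C_t$ its derived restriction to $X\times\{t\}$.
If $\mathcal C_0\in\NN(X)$, then $\mathcal C_t\in\NN(X)$ whenever $|t|$ is sufficiently small.
\item If $C_1\in\NN(X_1)$ and $C_2\in\NN(X_2)$, then $C_1\boxtimes C_2\in\NN(X_1\times X_2)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Represent $\mathcal C$ by a complex of vector bundles $F^{-l}\to\dots\to F^0$.
We modify it for $i=l,l-1,\dots,1$ in turn.
Embed $F^{-i}$ as a subbundle of a direct sum $R^{-i}$ of positive powers of $A$.
Replace $F^{-i}$ by $R^{-i}$, and replace $F^{-i+1}$ by the pushout $(R^{-i}\oplus F^{-i+1})/F^{-i}$.
The pushout is a vector bundle, and the new complex is quasi-isomorphic to the old one.
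In the end, $\mathcal C$ is represented by a complex
\begin{equation}\label{eq-approximation}
R^{-l}\to\dots\to R^{-1}\to\mathcal M,
\end{equation}
where $\mathcal M$ is a vector bundle on $X\times\C$ placed in degree $0$.
For every $t$, we obtain a distinguished triangle $\mathcal R_t\to\mathcal M_t\to\mathcal C_t\to\mathcal R_t[1]$,
in which $\mathcal R_t$ is a complex of Nakano positive bundles in degrees $\leq0$.
By Lemma~\ref{lem-class}, we have $\mathcal C_t\in\NN(X)$ if and only if $\mathcal M_t$ is stably Nakano positive.
The latter condition is open in $t$ by Remark~\ref{rem-basic}\,(c).

(2) Apply \eqref{eq-approximation} to constant families.
We see that $C_1$ and $C_2$ are represented by bounded complexes in degrees $\leq0$
whose terms are direct summands of Nakano positive bundles.
The same is then true of $C_1\boxtimes C_2$.
\end{proof}

We now treat the two kinds of factors of a homogeneous manifold.

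\begin{lem}\label{lem-abelian}
Let $S$ be an abelian variety, and let $C\in D(S)$.
If $H^q(S,C\otimes P)=0$ for all $q\neq0$ and $P\in\Pic^0(S)$, then $C\in\NN(S)$.
\end{lem}

\begin{proof}
Let $\mathcal P$ be the Poincar\'e bundle on $S\times\widehat S$.
By the hypothesis and base change,
$\widehat C:=Rp_{2*}(\mathcal P\otimes p_1^*C)$ is a vector bundle in degree $0$.
Mukai's inversion theorem \cite[Theorem~2.2]{Muk81} states that $C\cong\Phi(\widehat C)$, where
\[
\Phi(\mathcal G):=Rp_{1*}(\mathcal P^{-1}\otimes p_2^*\mathcal G)[\dim S].
\]
This functor sends coherent sheaves into $D^{\leq0}(S)$.

Let $L$ be an ample line bundle on $\widehat S$, and let $\phi_L\colon\widehat S\to S$ be the associated isogeny.
By Serre duality, $\Phi(L^{-1})$ is the dual of the vector bundle $p_{1*}(\mathcal P\otimes p_2^*L)$.
By \cite[Proposition~3.11]{Muk81}, it follows that $\phi_L^*\Phi(L^{-1})$ is a direct sum of copies of $L$.
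Hence $\phi_{L*}\phi_L^*\Phi(L^{-1})$ is Nakano positive, and it contains $\Phi(L^{-1})$ as a direct summand.
Thus $\Phi(L^{-1})\in\NN(S)$.
The sheaf $\widehat C$ has left resolutions of any length by direct sums of such line bundles $L^{-1}$,
so Lemma~\ref{lem-functor} gives the conclusion.
\end{proof}

Let $Z=G/Q$ be a flag manifold of dimension $d$,
where $G$ is semisimple and simply connected and $Q$ is parabolic.
Fix a Borel subgroup $B\subset Q$ and an opposite Borel subgroup.
Let $Z_w$ and $Z^w$ be the Schubert varieties and the opposite Schubert varieties,
indexed so that $Z_w$ has dimension $\ell(w)$ and $Z^w$ has codimension $\ell(w)$.
Let $\partial Z_w\subset Z_w$ be the reduced complement of the open cell,
and let $\mathcal I_w\subset\OO_{Z_w}$ be its ideal sheaf.
We need the following known facts; see \cite[Chapters~2 and~3]{BK05} for (S1) and (S2), and \cite{BL03} for (S3).
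\begin{itemize}
\item[(S1)] The varieties $Z_w$ and $Z^w$ are normal with rational singularities.
The scheme-theoretic intersection of two reduced unions of Schubert varieties is reduced.
\item[(S2)] There is a $B$-equivariant projective resolution $\theta_w\colon Y_w\to Z_w$ (the Bott--Samelson resolution)
such that the reduced preimage $D_w$ of $\partial Z_w$ is a simple normal crossing divisor.
This divisor is the support of an effective ample divisor, and $-(K_{Y_w}+D_w)$ is nef.
\item[(S3)] There is a one-parameter subgroup $\lambda\colon\C^*\to G$ with the following property.
The closure $\Gamma\subset Z\times Z\times\C$ of $\{(z,\lambda(t)z,t)\mid t\neq0\}$ is flat over $\C$,
and its fiber $\Gamma_0$ is the reduced union $\bigcup_wZ_w\times Z^w$.
\end{itemize}
We also fix resolutions $\theta^w\colon Y^w\to Z^w$,
and we regard $\theta_w$ and $\theta^w$ as morphisms to $Z$.

\begin{lem}\label{lem-schubert}
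For every $w$, the object $\mathcal F_w:=R\theta_{w*}\bigl(K_{Y_w}(D_w)\bigr)\otimes K_Z^{-1}$ belongs to $\NN(Z)$.
\end{lem}

\begin{proof}
We realize $\mathcal F_w$ as a transform of a skyscraper sheaf. Put
\[
\mathcal Y:=G\times^BY_w,\qquad
\mathcal D=\sum_j\mathcal D_j:=G\times^BD_w,
\]
where the $\mathcal D_j$ are the irreducible components.
Let $p\colon\mathcal Y\to G/B$ be the projection, and let $\pi\colon\mathcal Y\to Z$ be given by $[g,y]\mapsto g\theta_w(y)$.
The morphism $\pi$ is $G$-equivariant, so it is smooth, and so is its restriction to every stratum of $\mathcal D$.
Its fibers are connected because $Z$ is simply connected.
Define
\[
\Phi\colon D(G/B)\to D(Z),\qquad
\Phi(\mathcal G):=R\pi_*\bigl(K_{\mathcal Y/Z}(\mathcal D)\otimes p^*\mathcal G\bigr).
\]
The fiber of $p$ over the base point $o$ is $Y_w$, and its normal bundle is trivial.
Hence $\Phi(\OO_o)\cong\mathcal F_w$.
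The sheaf $\OO_o$ is unchanged by twisting,
so it has left resolutions of any given finite length by direct sums of ample line bundles.
By Lemma~\ref{lem-functor}, it suffices to show that $\Phi(L)$ is a Nakano positive bundle
for every ample line bundle $L$ on $G/B$.

By (S2), there are rational numbers $0<\varepsilon_j<1$
such that $H:=p^*L+\sum\varepsilon_j\mathcal D_j$ is an ample $\mathbb Q$-divisor class.
The line bundle $M:=p^*L\otimes\OO(\mathcal D)$ is $\mathbb Q$-linearly equivalent to $H+\sum(1-\varepsilon_j)\mathcal D_j$.
The Kawamata--Viehweg vanishing theorem then gives
$\Phi(L)=\pi_*(K_{\mathcal Y/Z}\otimes M)$.
This sheaf is $G$-equivariant, hence locally free.

Let $U\subset G$ be a maximal compact subgroup; it acts transitively on $Z$.
By averaging, we find a $U$-invariant metric on $H$ whose curvature is a K\"ahler form $\omega_H$.
Combining it with the canonical singular metrics of the divisors $\mathcal D_j$,
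we obtain a $U$-invariant singular metric $h$ on $M$ with
\[
\sqrt{-1}\Theta_h=\omega_H+2\pi\sum(1-\varepsilon_j)[\mathcal D_j]\geq\pi^*\omega_Z
\]
for some K\"ahler form $\omega_Z$ on $Z$.
Since $1-\varepsilon_j<1$, the multiplier ideals of $h$ and of its restrictions to the fibers of $\pi$ are trivial.
The $L^2$-metric $g$ on $\Phi(L)$ is therefore finite and positive definite at every point.
It is $U$-invariant, and hence smooth.

We now use two known results.
For a proper K\"ahler fibration and a semipositively curved singular metric,
the $L^2$-metric on the direct image of the adjoint sheaf satisfies the optimal $L^2$-estimates \cite{IMW24}.
A smooth metric satisfying these estimates is Nakano semipositive \cite[Theorem~1.1]{DNWZ23}.
We apply them to $he^{\pi^*\varphi}$, where $\varphi$ is a local potential of $\omega_Z$.
This shows that $ge^{\varphi}$ is Nakano semipositive, so $g$ is Nakano positive.
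\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Assume (1), and put $V=E\oplus L^{\oplus N}$.
Since $P$ has a flat metric, $f^*(V\otimes P)$ is Nakano semipositive.
Its curvature is Nakano positive on the dense open set where $f$ is an immersion.
Let $q>0$. By the Bochner--Kodaira--Nakano identity,
a harmonic $(\dim Y,q)$-form with values in this bundle vanishes on that open set, and hence everywhere.
This gives (2) for $V$, and thus for its direct summand $E$.

For the converse, we write $X=S\times Z$ by the Borel--Remmert theorem \cite{BR62},
where $S$ is an abelian variety and $Z=G/Q$.
We assume (2) only for the finitely many morphisms
\[
f_w:=\id_S\times\theta^w\colon S\times Y^w\to X .
\]
If $Z$ is a point, then (1) follows from Lemmas~\ref{lem-abelian} and~\ref{lem-class}.
We may thus suppose that $d=\dim Z\geq1$.
We will construct a family whose general member is a translate of $E$ and whose special member lies in $\NN(X)$.

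We start with the structure of $\OO_{\Gamma_0}$.
Number the indices $w_1,w_2,\dots$ so that $\ell(w_i)$ is nondecreasing.
The scheme-theoretic intersection of $Z_{w_i}\times Z^{w_i}$ with $\bigcup_{j<i}Z_{w_j}\times Z^{w_j}$
is contained in $\partial Z_{w_i}\times Z^{w_i}$ by (S1).
The two are equal, because $Z_v\subset Z_w$ implies $Z^v\supset Z^w$.
Hence $\OO_{\Gamma_0}$ is an iterated extension of the sheaves $\mathcal I_w\boxtimes\OO_{Z^w}$.

By (S1), (S2), and the relative Kawamata--Viehweg vanishing theorem, we have
\[
R\theta_{w*}\OO_{Y_w}(-D_w)=\mathcal I_w
\quad\text{and}\quad
R\theta^w_*\OO_{Y^w}=\OO_{Z^w}.
\]
Grothendieck duality then gives
\begin{equation}\label{eq-duals}
\begin{split}
\RHom_Z(\mathcal I_w,\OO_Z)[d-\ell(w)]&\cong\mathcal F_w,\\
\RHom_Z(\OO_{Z^w},K_Z)[\ell(w)]&\cong R\theta^w_*K_{Y^w}.
\end{split}
\end{equation}
Consider the complex
\[
\mathcal K:=\RHom\bigl(\OO_\Gamma,\ \OO_Z\boxtimes K_Z\boxtimes\OO_\C\bigr)[d]
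\]
on $Z\times Z\times\C$.
Its formation commutes with derived restriction to the fibers over $\C$, since $\Gamma$ is flat.
For $t\neq0$, the fiber $\Gamma_t$ is the graph of $\lambda(t)$,
whose normal bundle is the tangent bundle of the second factor.
Hence $\mathcal K_t\cong\OO_{\Gamma_t}$.
By \eqref{eq-duals}, the complex $\mathcal K_0$ is an iterated extension of the objects
$\mathcal F_w\boxtimes R\theta^w_*K_{Y^w}$.

Let $\alpha_1\colon S\times Z\times Z\times\C\to X\times\C$ and $\alpha_2\colon S\times Z\times Z\times\C\to X$
be the projections that retain the first and the second copy of $Z$, respectively.
Pull $\mathcal K$ back to $S\times Z\times Z\times\C$, and put
\[
\mathcal C:=R\alpha_{1*}(\mathcal K\otimes\alpha_2^*E)\in D(X\times\C).
\]
By base change, we have
\begin{equation}\label{eq-general-fiber}
\mathcal C_t\cong(\id_S\times\lambda(t))^*E\qquad(t\neq0),
\end{equation}
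while $\mathcal C_0$ is an iterated extension of the objects
\[
E_w\boxtimes\mathcal F_w,
\qquad
E_w:=R\operatorname{pr}_{S*}\bigl(K_{S\times Y^w}\otimes f_w^*E\bigr).
\]
Condition (2) for $f_w$ says that $H^q(S,E_w\otimes P)=0$ for all $q\neq0$ and $P\in\Pic^0(S)$.
Thus $E_w\in\NN(S)$ by Lemma~\ref{lem-abelian}; if $S$ is a point, then $E_w$ is simply a vector space.
Lemmas~\ref{lem-schubert} and~\ref{lem-family}\,(2) give $E_w\boxtimes\mathcal F_w\in\NN(X)$,
and so $\mathcal C_0\in\NN(X)$ by Lemma~\ref{lem-class}.

All the complexes $\mathcal C_t$ lie in $D^{\leq0}(X)$,
so $\mathcal C\in D^{\leq0}(X\times\C)$ by Nakayama's lemma.
By Lemma~\ref{lem-family}\,(1), we have $\mathcal C_t\in\NN(X)$ for some $t\neq0$.
In view of \eqref{eq-general-fiber} and Lemma~\ref{lem-class}\,(1),
the pullback of $E$ by an automorphism of $X$ is stably Nakano positive.
This proves (1).

It remains to check the two explicit criteria.
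If $X$ is an abelian variety, the only morphism $f_w$ is the identity, and $K_X$ is trivial.
Let $X=\PP^n$.
The stated vanishing follows from (1) by Nakano's theorem,
since $E(-j)=K_X\otimes E(n+1-j)$.
Conversely, the varieties $Z^w$ are linear subspaces $\PP^k$ with $0\leq k\leq n$, and we can take $Y^w=Z^w$.
The Koszul complex resolves $K_{\PP^k}\otimes E|_{\PP^k}$ from the left
by direct sums of the bundles $E(-j)$ with $k+1\leq j\leq n+1$.
Hence the stated vanishing implies (2) for all the morphisms $f_w$.
\end{proof}

\section{Proofs of Theorem \ref{thm-general} and Corollary \ref{cor-singular}}\label{sec-general}

In general the diagonal has no degeneration as in (S3).
We use a fixed resolution of it instead, at the cost of a fixed twist.

\begin{proof}[Proof of Theorem \ref{thm-general}]
Let $n=\dim X$, and let $\Delta\subset X\times X$ be the diagonal.
Choose, independently of $E$, an exact sequence
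\[
\mathcal R_{2n}\to\dots\to\mathcal R_0\to\OO_\Delta\to0,
\qquad
\mathcal R_i=(A^{-a_i}\boxtimes A^{-a_i})^{\oplus b_i}.
\]
Fix an integer $a>\max_ia_i$ so large that $A^{2a-n}\otimes K_X^{-1}$ is ample, and put $c:=2a$.

(1) Since $E$ is $0$-regular, we have $H^q(X,E\otimes A^j)=0$ for all $q>0$ and $j\geq0$
(see \cite[Section~1.8]{Laz04}).
Consider the functor
\[
\Phi\colon D(X\times X)\to D(X),\qquad
\Phi(\mathcal G):=A^a\otimes Rp_{1*}\bigl(\mathcal G\otimes p_2^*(E\otimes A^a)\bigr).
\]
It sends coherent sheaves into $D^{\leq n}(X)$.
By the vanishing above, $\Phi(\mathcal R_i)$ is a direct sum of copies of the ample line bundle $A^{a-a_i}$.
Lemma~\ref{lem-functor} shows that $\Phi(\OO_\Delta)=E\otimes A^c$ belongs to $\NN(X)$.
Hence it is stably Nakano positive.

(2) For $1\leq q\leq n$, the line bundle $A^{c-q}\otimes K_X^{-1}$ is ample.
Therefore $E\otimes A^{c-q}\otimes K_X^{-1}$ is a direct summand of a Nakano positive bundle,
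and Nakano's theorem gives $H^q(X,E\otimes A^{c-q})=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-singular}]
Since $h^*$ is locally integrable, \cite[Theorem~1.1]{Mat26} allows us to assume,
after changing $h$ on a set of measure zero, that $h$ is Griffiths semipositive.
For such a Nakano semipositive metric, Inayama's vanishing theorem \cite[Theorem~1.5]{Ina22} gives
$H^q(X,K_X\otimes\mathcal E(h)\otimes M')=0$ for all $q>0$ and all ample line bundles $M'$.
Here $\mathcal E(h)$ is the sheaf of locally $L^2$ holomorphic sections.
It equals $E$, because $h$ is locally integrable.

It follows that $E\otimes K_X\otimes A^{n+1}$ is $0$-regular, where $n=\dim X$.
By Theorem~\ref{thm-general}, we can take $M=K_X\otimes A^{n+1+c}$,
which is ample for the constant $c$ chosen above.
Now let $M$ be any ample line bundle.
If $X=\PP^n$, we take $M'=M(n+1-j)$ with $1\leq j\leq n+1$.
If $X$ is an abelian variety, we take $M'=M\otimes P$ with $P\in\Pic^0(X)$.
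In both cases $E\otimes M$ satisfies the explicit criterion in Theorem~\ref{thm-main}.
Finally, $E\otimes M$ is a quotient of a Nakano positive bundle,
and the quotient metric is smooth and Griffiths positive.
\end{proof}

\end{document}
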